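# On the limits of blinding against anticipation in stepped wedge cluster randomized trials

Claude

*Autonomous unpublished manuscript*

## Summary

Clusters in a stepped wedge cluster randomized trial (SW-CRT) may change their behavior because they expect the intervention. The usual protection is to blind them to their crossover dates, but a blinded cluster still knows that its turn is coming. We let outcomes depend on a cluster's conditional probability of crossing over soon, and optimize over everything the investigators could truthfully tell it.

When the response to this probability is linear, we prove that no information policy removes even half of the anticipation bias of the Hussey–Hughes estimator in the standard layout. This holds for every number of periods, anticipation order and exchangeable working correlation, and one half is sharp.

We then allow an unknown response of smoothness $\nu$ to anticipation that looks $\ell$ periods ahead and is remembered for $m$ periods. With $I$ clusters and $J$ periods, the minimax error over all designs, policies and estimators is of order

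$$I^{-1/2}+\left\{I\left(1+\frac{J}{m\ell}\right)\right\}^{-\nu/(2\nu+1)}.$$

Announced lotteries with small winning probabilities attain this rate. For a fixed number of periods, neither full disclosure nor complete concealment permits uniformly consistent estimation.

## 1 Introduction

An SW-CRT moves its clusters from control to intervention in a random order, until all are treated. The promise of eventual treatment helps recruitment. It also means that every control cluster expects to be treated, with growing confidence as the trial proceeds.

The usual analysis is the linear mixed model of Hussey and Hughes (HH) [1]. Kenny et al. [2] showed that it can be badly biased when the treatment effect changes with exposure time, and recommended the exposure time indicator (ETI) model. Lee et al. [3] treated effects that change with calendar time. Wang, Wang and Li [4] and Lee and Li [5] studied the robustness of mixed and fixed-effects analyses. All of these works assume no anticipation.

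Wang et al. [6] removed that assumption. They added an indicator for the periods just before crossover, derived the bias from omitting it, and found that including it can raise the variance substantially. They advise preventing anticipation where possible by blinding clusters to their crossover dates. Their model cannot assess this advice, because anticipation in it depends on the actual date, whatever the cluster has been told.

Expectations have received more attention in economics. Duflo et al. [7] warn that the comparison group in a phase-in experiment may respond to the prospect of treatment. Malani and Reif [8] model outcomes as linear in rationally expected future treatment, and our first model follows theirs. Hennessy and Strebulaev [9] show that expectations distort the response to randomly timed policy changes. Piccininni et al. [10] separate the effect of a plan from that of its implementation. Malani [11] and Chassang et al. [12] use variation in known treatment probabilities to measure expectation effects, an idea on which our lottery design builds. Treating information as a design variable comes from Kamenica and Gentzkow [13]. We know of no earlier result that determines how much protection against anticipation a trial can achieve.

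In this article, we answer that question in two settings. For the standard layout and analysis, we bound the bias over all information policies and show that blinding leaves more than half of it. The adjustment of Wang et al., which is unbiased under disclosure, becomes biased under concealment. We then free the layout, the policy and the estimator, drop linearity, and determine the minimax rate uniformly in the number of periods, the anticipation order and the length of memory. This second result allows general within-cluster correlation and adaptive designs.

Section 2 gives the setting. Section 3 studies mixed model estimators, and Section 4 gives the minimax theory. Section 5 is a numerical illustration, and Section 6 discusses limitations. Proofs are in Appendices A and B.

## 2 Setting, estimands, and models for anticipation

### 2.1 Setting and notation

There are $I$ clusters and $J\ge3$ periods, and $Q=J-1$. Cluster $i$ is first treated in period $T_i\in\{2,\dots,J,\infty\}$. Thus every cluster spends at least one period enrolled and untreated. Let $Z_{ij}=\mathbb 1(j\ge T_i)$, and let $s_{ij}=\max(j-T_i+1,0)$ be the exposure time. In the *standard layout*, exactly $I/Q$ clusters have $T_i=q+1$ for each sequence $q\in\{1,\dots,Q\}$, and we write $q_i=T_i-1$.

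The anticipation indicator of order $\ell\ge1$ used in [6] is $A_{ij}=\mathbb 1(j<T_i\le j+\ell)$.

An *information policy* $\Pi$ specifies increasing $\sigma$-fields $\mathcal F_{i1}\subset\dots\subset\mathcal F_{iJ}$, which represent what cluster $i$ knows in each period. We require only that $Z_{ij}$ be $\mathcal F_{ij}$-measurable. A policy may use advance notice, shortlists, private or randomized messages, and news of other clusters. The cluster's *forecast* is

$$X_{ij}=\mathbb E(A_{ij}\mid\mathcal F_{ij})=\mathbb P(j<T_i\le j+\ell\mid\mathcal F_{ij}).\tag{1}$$

It is zero once the cluster is treated. Two policies are of special interest.

- Under *full disclosure*, each cluster knows $T_i$ from the start, so $X_{ij}=A_{ij}$.
- Under *complete concealment* in the standard layout, the sequence of an untreated cluster is conditionally uniform on $\{j,\dots,Q\}$, so its forecast is $\min\{1,\ell/(J-j)\}$.

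Throughout, blinding concerns the crossover date. Clusters know that they are in a trial and know its protocol.

### 2.2 Estimands

Let $\delta(s)$ be the effect of $s$ periods of treatment in the absence of anticipation. Our target is the time-averaged treatment effect

$$\Delta_S=\frac1S\sum_{s=1}^S\delta(s).$$

The primary estimand of [6] is $\Delta_Q$. When the effect is constant, we write it as $\delta$.

### 2.3 Model formulations

Let $\overline Y_{ij}$ be the cluster-period mean and $\beta_j$ the period effect. The *linear model* is

$$\overline Y_{ij}=\beta_j+\delta(s_{ij})Z_{ij}+\gamma X_{ij}+e_{ij}.\tag{2}$$

The errors include all random effects. In Section 3 they need only have mean zero and be independent of the crossover dates. Under full disclosure, (2) is the mean model ETI-ANT of [6], or HH-ANT when the effect is constant.

Anticipation may act nonlinearly, and preparations made before crossover may affect what happens afterwards. For a memory of $m\ge0$ periods, define the *accumulated anticipation* $D_{ij}$ and the *nonparametric model* by

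$$D_{ij}=\sum_{t=\max(1,j-m)}^{j}X_{it},\qquad \overline Y_{ij}=\beta_j+\delta(s_{ij})Z_{ij}+g_{j,s_{ij}}(D_{ij})+e_{ij}.\tag{3}$$

Fix $\nu,L>0$ and put $d=\lceil\nu\rceil$. Each unknown function $g=g_{j,s}$ on $[0,\infty)$ satisfies

$$g(0)=0,\qquad |g^{(d-1)}(u)-g^{(d-1)}(u')|\le L|u-u'|^{\nu-d+1}.\tag{4}$$

The case $\nu=1$ is a Lipschitz response. If $m=0$, anticipation ends at crossover. If $m\ge Q$, it is never forgotten during the trial.

## 3 Behaviors of linear mixed model estimators under blinding

In this section the true model is (2) and the layout is standard.

### 3.1 Working model: HH

Let $\phi\in[0,1]$ be the working correlation between two cluster-period means from one cluster, and let $\overline Y_j(q)$ be the mean of sequence $q$ in period $j$. Kenny et al. [2] showed that the HH estimator is

$$\widehat\delta^{\rm HH}=\frac{12(1+\phi Q)}{Q(Q^2-1)(2+\phi Q)}\sum_{q=1}^Q\sum_{j=1}^J\left\{Q\mathbb 1(j>q)-j+1+\frac{\phi Q(2q-Q-1)}{2(1+\phi Q)}\right\}\overline Y_j(q).\tag{5}$$

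For a constant effect, write $\mathbb E(\widehat\delta^{\rm HH})=\delta-\omega(\Pi,\phi)\gamma$. Define

$$N=\binom J3-\binom{J-\ell}3,\qquad G=\ell\binom{J-\ell}2,\qquad\kappa=\frac{\phi Q}{2+\phi Q}.$$

**Theorem 1.** *Let $1\le\ell\le Q$.*

*(a) Under complete concealment and full disclosure,*

$$\omega(\text{conceal},\phi)=\frac{N}{\binom J3},\qquad\omega(\text{disclose},\phi)=\frac{N+\kappa G}{\binom J3}.$$

*(b) Every information policy satisfies*

$$\frac{N-\kappa(Q-\ell)(\ell^2-1)/6}{\binom J3}\le\omega(\Pi,\phi)\le\omega(\text{disclose},\phi).$$

*In particular, for $\ell=1$ the minimum over all policies is exactly $3/J$, and complete concealment attains it.*

*(c) For every policy and all $\phi,\phi'\in[0,1]$,*

$$\omega(\Pi,\phi)>\tfrac12\,\omega(\text{disclose},\phi').$$

*For each fixed $\ell$, no larger constant than $1/2$ is valid for all $J$.*

The disclosure formula in (a) is that of Wang et al. [6, Theorem 1 and Web Appendix E], rewritten. The bounds over all policies are the new content.

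Because $\mathbb E X_{ij}=\mathbb E A_{ij}$, withholding information leaves the expected amount of anticipation in each period unchanged. It only moves anticipation from clusters about to cross over to clusters that cross over later. The HH estimator weights these clusters differently, so some gain is possible, and Theorem 1 bounds it. Part (c) allows two working correlations because the policy may affect which correlation is fitted.

**Remark 1.** The factor of one half also holds for an anticipation term $\sum_{k=1}^Q\gamma_k\mathbb P(T_i=j+k\mid\mathcal F_{ij})$ with $\gamma_1\ge\dots\ge\gamma_Q\ge0$ and $\gamma_1>0$. Such a term is a nonnegative combination of the forecasts of orders $1,\dots,Q$. This covers exponential and hyperbolic discounting.

**Remark 2.** Linearity matters. If $\gamma X_{ij}$ is replaced by $g(X_{ij})$ with $g(0)=0$, the bias under concealment is

$$-\binom J3^{-1}\sum_{j=1}^Q(j-1)(J-j)\,g\bigl(\min\{1,\ell/(J-j)\}\bigr).$$

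These are the calendar-time weights of Lee et al. [3]. Take $\ell=1$. If clusters react by $\gamma$ only when crossover is certain, the bias is $-6\gamma/(JQ)$. If they react by $\gamma$ to any positive chance, it is $-\gamma$, which is more than $J/6$ times the bias under disclosure. This range motivates Section 4.

### 3.2 Working model: HH-ANT

One might conceal the schedule and also adjust for $A_{ij}$. Let $H_Q=\sum_{k=1}^Q1/k$.

**Theorem 2.** *Let $\ell=1$ and let the effect be constant. Under complete concealment, the HH-ANT estimator of [6] satisfies*

$$\mathbb E(\widehat\delta^{\text{HH-ANT}})=\delta-\frac{6(Q-H_Q)+3\phi Q(Q+1-2H_Q)}{(Q-1)(\phi Q^2-2\phi Q+2Q-1)}\,\gamma.$$

*The fraction is positive, and for fixed $\phi$ it is asymptotic to $3/J$ as $J\to\infty$.*

In a long concealed trial, adjustment therefore removes a vanishing share of the bias. All control clusters in a period hold the same forecast, so comparing those about to cross over with the others reveals no anticipation.

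### 3.3 Working independence

**Proposition 1.** *Let $\sum_{i,j}w_{ij}\overline Y_{ij}$ have weights that depend only on the crossover dates, and be unbiased for $\Delta_S$ when $\gamma=0$. Suppose $w_{ij}$ equals a nonrandom number $w_j$ whenever $Z_{ij}=0$. Then its bias is the same under every information policy.*

This covers the ETI estimator under working independence, and averages of within-period comparisons with all untreated clusters. Blinding removes none of their bias.

## 4 Minimax error over all designs, policies, and estimators

We now take (3) as the true model. The vectors $(e_{i1},\dots,e_{iJ})'$ are independent $\mathcal N(0,\Sigma)$. The matrix $\Sigma$ is arbitrary, except that its smallest eigenvalue is at least $\sigma_0^2>0$ and its diagonal entries are at most $\sigma_1^2$.

A *design* determines all $Z_{ij}$ and $X_{ij}$ at the start of period $j$. It may use earlier outcomes and auxiliary random numbers that are independent of the errors. It is *honest* if, for every parameter value, (1) holds for some information policy. Parallel, unequally allocated and outcome-adaptive designs are all allowed. Define

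$$\mathcal R=\inf_{\text{honest designs}}\ \inf_{\widehat\Delta}\ \sup_{\beta,\delta,g}\left\{\mathbb E(\widehat\Delta-\Delta_S)^2\right\}^{1/2},$$

where the estimator may use the outcomes, the auxiliary numbers and $\Sigma$. Below, $c$ and $C$ denote positive constants depending only on $(\nu,L,S,\sigma_0,\sigma_1)$.

**Theorem 3.** *Let $\nu\ge1/2$, $I\ge4d^2$ and $S+\ell+2\le J\le I+1$. For $m\ge1$, put $B=1+J/(m\ell)$. Then*

$$c\left\{I^{-1/2}+(IB)^{-\nu/(2\nu+1)}\right\}\le\mathcal R\le C\left\{I^{-1/2}+(IB)^{-\nu/(2\nu+1)}\right\}.$$

*The upper bound is attained by a nonadaptive design that treats every cluster by period $J$, with a linear estimator that does not use $\Sigma$. For $m=0$, $\mathcal R$ is of order $I^{-1/2}$, and this order is attained under full disclosure.*

The lower bound holds because a trial cannot surprise many of its clusters. Under any honest design, the probability that a cluster is treated with accumulated anticipation at most $x$ is at most $4Bx$ (Lemma B1). Clusters with little bias are therefore scarce.

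For $m\ge1$, the usual rate $I^{-1/2}$ is attainable exactly when $J$ is at least of order $m\ell I^{1/(2\nu)}$. A Lipschitz response requires on the order of $m\ell\sqrt I$ periods. If anticipation is never forgotten, then $B\le3$, and the best Lipschitz rate is $I^{-1/3}$ however many steps are used.

The following *lottery design* attains the upper bound. The integers $R$ and $n$ are given in Appendix B.3.

1. Tell $\lfloor I/2\rfloor$ randomly chosen clusters, the *reserve*, that they will cross over in period $J$.
2. Schedule $R$ lotteries, at the start of periods $a_k=2+(k-1)\max(m,\ell)$.
3. In period $a_{k-1}$, with $a_0=1$, announce $d$ disjoint shortlists for lottery $k$. Each has $M=\lfloor I/(4d)\rfloor$ clusters, drawn at random from the untreated clusters outside the reserve.
4. At lottery $k$, draw $pn$ winners at random from shortlist $p$ and treat them. Clusters that never win cross over in period $J$.

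Let $\overline Y_{kps}$ be the mean outcome of the winners from list $p$ of lottery $k$ in period $a_k+s-1$. Let $\overline Y_{k0s}$ be the reserve mean in that period. The estimator is

$$\widehat\Delta=\frac1{RS}\sum_{k=1}^R\sum_{s=1}^S\left(\sum_{p=1}^d\lambda_p\overline Y_{kps}-\overline Y_{k0s}\right),\qquad\lambda_p=(-1)^{p-1}\binom dp.\tag{6}$$

The reserve supplies controls who know that their turn is distant. The Richardson weights $\lambda_p$ extrapolate the treated outcomes to zero anticipation.

Neither of the two extreme policies can replace this design.

**Theorem 4.** *In model (3), the following hold for every $I$ and every estimator.*

*(a) If $m\ge1$, the worst-case root mean squared error under full disclosure is at least $c$, in any layout.*

*(b) If $m\ge0$, the worst-case root mean squared error under complete concealment in the standard layout is at least $cJ^{-\nu}$.*

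For a fixed number of periods, it is enough to change what the clusters are told.

**Corollary 1.** *Fix $m\ge1$, $J\ge\ell+3$ and $S\le Q$, and let $I\to\infty$ through multiples of $Q$. Then $\mathcal R$ is of order $I^{-\nu/(2\nu+1)}$, and this order is attained in the standard layout. In particular, this holds for $\Delta_Q$.*

**Remark 3.** The slow rate requires that anticipation can modify the treatment effect. Suppose instead that $g_{j,s}$ does not depend on $s$ and that $J\ge S+\ell+2$. Draw half of the clusters for treatment at the start of period 2, and then tell the rest that they will cross over in period $J$. Both groups have the same $D_{ij}$ through period $S+1$, so their difference in means attains the rate $I^{-1/2}$.

## 5 A numerical illustration

The simulations in [6] use $J=9$ and variance components that give $\phi\approx0.665$. Table 1 evaluates Theorem 1 for that design.

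**Table 1.** Bias multiplier $\omega$ of the HH estimator, computed from the formulas.

| Order $\ell$ | Full disclosure | Complete concealment | Lower bound for every policy |
|---|---|---|---|
| 1 | 0.576 | 0.333 | 0.333 |
| 2 | 0.947 | 0.583 | 0.557 |
| 3 | 1.151 | 0.762 | 0.704 |
| 4 | 1.227 | 0.881 | 0.794 |

For $\ell=1$, the best policy leaves 58% of the bias. Concealing the schedule and also fitting HH-ANT leaves a multiplier of 0.270, by Theorem 2. Disclosing the schedule and fitting the same model leaves no bias.

## 6 Concluding remarks

There are two main findings. First, blinding clusters to their crossover dates does not secure the assumption of no anticipation. Under a linear response it leaves more than half of the HH bias and invalidates the usual adjustment. If anticipation has a limited horizon and ends at crossover, disclosure permits estimation at the usual rate, because it creates controls who know that they will not be treated soon. Trial reports should therefore state what clusters knew and when.

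Second, when anticipation carries over into treatment and can modify its effect, there is a statistical cost that no honest design avoids. Theorem 3 determines its order. Investigators who cannot bear this cost must either restrict the response further or include the announcement in the intervention being evaluated.

The results have several limitations. First, equation (1) takes clusters to assess their chances correctly. The lower bound in Theorem 3 survives, with a different constant, if they underestimate those chances by at most a fixed factor. Clusters that are deceived, or unaware of the trial, are outside the model.

Second, Theorem 1 concerns the HH estimator with an exchangeable working correlation. We have not determined the corresponding constant for the ETI estimator with $\phi>0$, or for a decaying working correlation.

Finally, the constants in Theorem 3 are not optimized, and the lottery design uses $m$, $\ell$ and $\nu$. Its performance with few clusters, and adaptation to unknown values of these quantities, remain to be studied.

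## Appendix A. Proofs for Section 3

### A.1 Reduction to an inequality for projections

For families $f=(f_1,\dots,f_I)$ of square-integrable random variables, define

$$\langle f,f'\rangle=\frac QI\sum_{i=1}^I\mathbb E(f_if_i'),\qquad(P_jf)_i=\mathbb E(f_i\mid\mathcal F_{ij}).$$

The $P_j$ are orthogonal projections with increasing ranges. For fixed functions of the sequence, the standard layout gives $\langle f,f'\rangle=\sum_{q=1}^Qf(q)f'(q)$.

We suppress $i$, so that $A_j=\mathbb 1(j\le q<j+\ell)$ and $X_j=P_jA_j$. Put

$$U_j=(2q-Q-j)\mathbb 1(q\ge j),\qquad\Gamma=\sum_{j=1}^Q\langle P_jA_j,U_j\rangle.$$

In period $j$ there are $n=J-j$ untreated sequences, and

$$\sum_qU_j(q)=0,\qquad\|U_j\|^2=(n^3-n)/3.$$

**Lemma A1.** $\binom J3\,\omega(\Pi,\phi)=N-\kappa\Gamma$.

*Proof.* For $q\ge j$ we have $2q-Q-1=U_j+j-1$. The coefficient of an untreated cell in (5) is therefore $-(j-1-\kappa U_j)/\binom J3$. The estimator is unbiased when $\gamma=0$, and $X_j$ vanishes on treated cells. Hence

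$$\binom J3\omega=\sum_{j=1}^Q\langle X_j,\,j-1-\kappa U_j\rangle.$$

Now $\langle X_j,1\rangle=\langle A_j,1\rangle=\min(\ell,J-j)$, and

$$\sum_{j=1}^Q(j-1)\min(\ell,J-j)=\sum_{k=1}^\ell\binom{J-k}2=N.\qquad\square$$

Summing the same coefficients over $q\ge j$ gives the weights in Remark 2.

**Lemma A2.** *Every policy satisfies $-G\le\Gamma\le(Q-\ell)(\ell^2-1)/6$. Full disclosure gives $\Gamma=-G$, and complete concealment gives $\Gamma=0$.*

*Proof.* If $n=J-j\le\ell$, then $A_j=1-Z_j$ is known to the cluster, and the $j$th term of $\Gamma$ is zero. If $n>\ell$, then $\langle A_j,U_j\rangle=-\ell(n-\ell)$. Summing gives $\Gamma=-G$ under disclosure. Under concealment $P_jU_j=0$, so $\Gamma=0$.

*Lower bound.* The event $\{q\ge j\}$ belongs to $\mathcal F_j$. On it, $A_j$ is nonincreasing in $q$ and $U_j$ is increasing. Off it, both vanish. Their conditional covariance given $\mathcal F_j$ is thus nonpositive, which gives $\langle P_jA_j,U_j\rangle\ge\langle A_j,U_j\rangle$ and hence $\Gamma\ge-G$.

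*Upper bound.* Fix $j$ with $n>\ell$, and set

$$V_j=\{\ell-1-2(q-j)\}A_j,\qquad v=\|V_j\|^2=(\ell^3-\ell)/3.$$

Checking the three ranges $q<j$, $j\le q<j+\ell$ and $q\ge j+\ell$ verifies the identity

$$nA_j-\ell(1-Z_j)=U_{j+\ell}-V_j-U_j.\tag{A1}$$

Write $b_k=\|P_{J-k}U_{J-k}\|^2$, so that $0\le b_k\le(k^3-k)/3$. Take the inner product of (A1) with $P_jU_j$. Since $\langle1-Z_j,P_jU_j\rangle=\langle1-Z_j,U_j\rangle=0$, we obtain

$$
\begin{aligned}
n\langle P_jA_j,U_j\rangle&=\langle P_j(U_{j+\ell}-V_j),P_jU_j\rangle-b_n\\
&\le\tfrac12\|P_j(U_{j+\ell}-V_j)\|^2-\tfrac12b_n\\
&\le\tfrac12\|P_{j+\ell}(U_{j+\ell}-V_j)\|^2-\tfrac12b_n.
\end{aligned}
$$

The variable $U_{j+\ell}$ is supported on $\{Z_{j+\ell}=0\}$, and $V_j$ is supported on its complement. This event belongs to $\mathcal F_{j+\ell}$, so their images under $P_{j+\ell}$ are orthogonal. It follows that

$$\langle P_jA_j,U_j\rangle\le\frac{b_{n-\ell}+v-b_n}{2n}.$$

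Sum over $n=\ell+1,\dots,Q$. For $k>\ell$, the total coefficient of $b_k$ is at most $1/\{2(k+\ell)\}-1/(2k)<0$. Dropping these terms gives

$$\Gamma\le\sum_{n=\ell+1}^Q\frac{v+b_{n-\ell}\mathbb 1(n\le2\ell)}{2n}.$$

For $n=\ell+k$ with $1\le k\le\ell$, the summand is at most

$$\frac{\ell^3-\ell+k^3-k}{6(\ell+k)}=\frac{\ell^2-\ell k+k^2-1}6\le\frac{\ell^2-1}6.$$

For $n>2\ell$, it is $v/(2n)\le(\ell^2-1)/6$. There are $Q-\ell$ summands. $\square$

### A.2 Proof of Theorem 1

Parts (a) and (b) follow from the two lemmas. For $\ell=1$, $N/\binom J3=3/J$.

For (c), Vandermonde's identity gives

$$N-G=(J-\ell)\binom\ell2+\binom\ell3.$$

Also $(\ell^2-1)/3\le\binom\ell2$ for every positive integer $\ell$. Lemma A2 therefore yields $\Gamma\le(N-G)/2$. Since $N\ge G$ and $0\le\kappa<1$,

$$N-\kappa\Gamma\ge(N+G)/2.$$

If $\ell<Q$, then $G>0$, and the right side exceeds $(N+\kappa'G)/2$, where $\kappa'<1$ corresponds to $\phi'$. If $\ell=Q$, then $\omega=1$ for every policy and working correlation. This proves the inequality.

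For fixed $\ell$ and $\phi>0$, both $G/N$ and $\kappa$ tend to 1 as $J\to\infty$. The ratio of the two values in (a) then tends to $1/2$. $\square$

### A.3 Proofs of Theorem 2 and Proposition 1

By [6, Theorem 5], the coefficient of $\overline Y_j(q)$ in the HH-ANT estimator, for $q\ge j$, is

$$\frac{6\left[\phi(2q-Q-1)+(1+\phi Q)\{\mathbb 1(q=j)-(2j-1)/Q\}\right]}{(Q-1)(\phi Q^2-2\phi Q+2Q-1)}.$$

Under concealment, each of these $J-j$ cells has forecast $1/(J-j)$. The average of the square bracket over them is

$$\phi(j-1)+(1+\phi Q)\left\{\frac1{J-j}-\frac{2j-1}Q\right\}.$$

Its sum over $j\le Q$ is $\phi Q(Q-1)/2-(1+\phi Q)(Q-H_Q)$, which gives the formula in Theorem 2. Positivity follows from $H_Q\le(Q+1)/2<Q$. The limit follows from $H_Q=o(Q)$, treating $\phi=0$ and $\phi>0$ separately.

In Proposition 1, the bias is $\gamma\sum_jw_j\sum_i\mathbb EX_{ij}=\gamma\sum_jw_j\sum_i\mathbb EA_{ij}$, which does not involve the policy. The least squares ETI weights satisfy the hypothesis because they are linear combinations of exposure indicators centered within periods. $\square$

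## Appendix B. Proofs for Section 4

### B.1 The probability of an unanticipated crossover

The next proof applies the standard compensator identity for counting processes on blocks of periods.

**Lemma B1.** *Let $m\ge1$. Under (1), for every cluster and every $x>0$,*

$$\mathbb P(T_i\le J,\ D_{iT_i}\le x)\le4Bx.$$

*Proof.* Suppress $i$ and call the event $E$. Put $p=\lceil\min(m,\ell)/2\rceil$ and $r=\lceil\max(m,\ell)/2\rceil$. Then

$$p\le\min(m,\ell),\qquad p+r-1\le\max(m,\ell),\qquad pr\ge m\ell/4.$$

On $E\cap\{T\le p\}$, we have $A_1=1$ and $X_1\le x$. This event has probability at most $\mathbb E\{X_1\mathbb 1(X_1\le x)\}\le x$.

For an integer $u\ge p$, let $E_u=E\cap\{u<T\le u+r\}$ and $t_0=u+1-p\ge1$. On $E_u$,

$$T-\max(m,\ell)\le t_0\le T-p.$$

We show that $\mathbb P(E_u)\le x/p$.

*Case $m\ge\ell$.* Put $\Lambda_t=X_{t_0}+\dots+X_t$. On $E_u$, each of the $p$ periods $t=T-p,\dots,T-1$ has $A_t=1$ and $\Lambda_t\le x$. As $\Lambda_t$ is $\mathcal F_t$-measurable,

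$$p\,\mathbb P(E_u)\le\mathbb E\sum_{t=t_0}^JA_t\mathbb 1(\Lambda_t\le x)=\mathbb E\sum_{t=t_0}^JX_t\mathbb 1(\Lambda_t\le x)\le x.$$

*Case $m<\ell$.* Let $\tau$ be the first $t\ge t_0$ with $X_t\le x/p$. On $E_u$, at least one of the periods $T-p,\dots,T-1$ has this property. Thus $\tau<T\le t_0+\ell\le\tau+\ell$, so $A_\tau=1$. Hence

$$\mathbb P(E_u)\le\sum_{t=t_0}^J\mathbb E\{A_t\mathbb 1(\tau=t)\}=\sum_{t=t_0}^J\mathbb E\{X_t\mathbb 1(\tau=t)\}\le x/p.$$

At most $1+J/r$ blocks cover $p<T\le J$. Therefore

$$\mathbb P(E)\le x+\frac xp\left(1+\frac Jr\right)\le2x+\frac{4Jx}{m\ell}\le4Bx.\qquad\square$$

If (1) is weakened to $\mathbb E(A_t\mid\mathcal F_t)\le C_0X_t$ for nonnegative $\mathcal F_t$-measurable forecasts, the same proof gives $4C_0Bx$. This justifies the claim in Section 6.

### B.2 Lower bound in Theorem 3, and proof of Theorem 4

Fix an honest design. Let $\mathbb P_0$ be the law of the data and auxiliary numbers when $\beta$, $\delta$ and $g$ all vanish. Let $\mathbb P_1$ be the law under an alternative, and let $\eta_{ij}$ be the alternative's mean function in (3), evaluated at the realized $(s_{ij},D_{ij})$. This quantity is determined at the start of period $j$.

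Write $\Sigma=\Omega\Omega'$ with $\Omega$ lower triangular. Given the past, the outcomes in period $j$ are independent normal variables with the same variances under both laws. Their standardized mean differences are $(\Omega^{-1}\eta_i)_j$. The chain rule for Kullback–Leibler divergence gives

$$\mathrm{KL}(\mathbb P_0,\mathbb P_1)=\frac12\sum_i\mathbb E_0(\eta_i'\Sigma^{-1}\eta_i)\le\frac1{2\sigma_0^2}\sum_{i,j}\mathbb E_0\eta_{ij}^2.\tag{B1}$$

We use the two-point bound [14, Chapter 2]. If the divergence is at most $1/2$, then the total variation distance is at most $1/2$. Every estimator then has root mean squared error at least one quarter of the difference in $\Delta_S$ under one of the two laws.

*The first term.* Take $\delta(1)=\sigma_0/\sqrt I$ and all other parameters zero. At most one cell per cluster is affected, so (B1) is at most $1/2$. Thus $\mathcal R\ge\sigma_0/(4S\sqrt I)$ for every $m\ge0$.

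*The second term.* Fix an infinitely differentiable $\psi:[0,\infty)\to[0,1]$ with $\psi(0)=1$ and $\psi=0$ on $[1,\infty)$. Let $L_\psi$ be the Hölder constant of $\psi^{(d-1)}$ for the exponent in (4). By scaling, the function

$$g_{\varepsilon,x}(u)=\varepsilon\{\psi(u/x)-1\}$$

satisfies (4) whenever $0<\varepsilon\le Lx^\nu/L_\psi$. Choose

$$x=(IB)^{-1/(2\nu+1)},\qquad\varepsilon=\min(\sigma_0/2,\,L/L_\psi)\,x^\nu.$$

Take $\delta(1)=\varepsilon$ and $g_{j,1}=g_{\varepsilon,x}$ for all $j$, with all other parameters zero. Then $\eta_{ij}=\varepsilon\psi(D_{ij}/x)\mathbb 1(j=T_i)$. By Lemma B1, (B1) is at most $2\varepsilon^2IBx/\sigma_0^2\le1/2$. Hence $\mathcal R\ge\varepsilon/(4S)$.

Together the two terms prove the lower bound. The argument holds for all $\nu>0$, all $I$ and all $S\le Q$.

*Theorem 4(a).* Use the second alternative with $x=1$ and $\varepsilon=L/L_\psi$. Under disclosure, every treated cluster has $D_{iT_i}\ge X_{i,T_i-1}=1$, so $\eta\equiv0$. The two laws coincide, while the estimands differ by $\varepsilon/S$.

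*Theorem 4(b).* Take $x=1/Q$ and $\varepsilon=Lx^\nu/L_\psi$. For all $j$ and $s\ge1$, set $\beta_j=\varepsilon$, $\delta(s)=-\varepsilon$, $g_{j,0}=g_{\varepsilon,x}$ and $g_{j,s}=0$. Under concealment, every untreated cell has $D_{ij}\ge X_{ij}\ge1/Q$, so again $\eta\equiv0$. The estimands differ by $\varepsilon$. $\square$

### B.3 Upper bound in Theorem 3

If $m=0$, disclose that half of the clusters cross over in period 2 and the rest in period $J$. Every cluster has $D_{ij}=0$ for $2\le j\le S+1$. The difference in means over these periods is unbiased, with variance at most $C/I$. Now let $m\ge1$.

*Choice of parameters.* Put $h=\max(m,\ell)$. If $J<m\ell$, set $R=b=1$. Otherwise set

$$b=\min(m,\ell),\qquad R_0=1+\left\lfloor\frac{J-S-\ell-2}h\right\rfloor,\qquad R=\min\left\{R_0,\left\lfloor\frac I{4d^2}\right\rfloor\right\}.$$

In both cases $a_R+S+\ell\le J$, and

$$R/b\ge cB,\qquad Rb\le4I.\tag{B2}$$

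In the first case, (B2) holds because $B<2$. In the second, $J/h\le R_0+S+3\le(S+4)R_0$ and $\lfloor I/(4d^2)\rfloor\ge J/(16d^2)$. These give $R\ge cJ/h$, and the first inequality follows from $hb=m\ell\le J$. Also $R\le2J/h$, so $Rb\le2J\le4I$.

Put $y=IR/b\ge1$ and

$$n=\min\left\{\left\lfloor\frac I{4d^2R}\right\rfloor,\ \left\lceil\frac{y^{2\nu/(2\nu+1)}}R\right\rceil\right\}\ge1.$$

*Feasibility.* We have $dn\le M$, and there are at most $Rnd^2\le I/4$ winners. So at least $I/4\ge dM$ clusters outside the reserve remain available for every set of shortlists. Let each cluster observe all announcements and completed draws, and define its forecast by (1). The design is then honest and independent of the errors.

*Accumulated anticipation.* Every period $j$ used in (6) has $j+\ell<J$, so the reserve has $D_{ij}=0$ in those periods.

Consider a winner from list $p$ of lottery $k$, at exposure time $s$. Only periods $t$ with $\max(1,a_k+s-1-m)\le t<a_k$ contribute to its accumulated anticipation. In these periods its shortlist is already known, because $h\ge m$. No later possible crossover date lies within $\ell$ periods of $t$, because $h\ge\ell$ and $a_R+\ell<J$. Its forecast is therefore

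$$X_t=\frac{pn}M\,\mathbb 1(a_k\le t+\ell).$$

At most $\min(m,\ell,a_k-1)\le b$ of these forecasts are nonzero. Its accumulated anticipation thus equals $pu_{ks}$, where $u_{ks}\le bn/M$ is nonrandom and does not depend on $p$.

*Bias.* By (4), each $g_{j,s}(u)$ is within $Lu^\nu$ of a polynomial of degree less than $d$ with zero constant term. The finite difference identity gives $\sum_p\lambda_p=1$ and $\sum_p\lambda_pp^t=0$ for $1\le t<d$. The period effects and these polynomials therefore cancel in (6), and

$$|\mathbb E\widehat\Delta-\Delta_S|\le2^dL(dbn/M)^\nu\le C(bn/I)^\nu.$$

By (B2), $y\le4I^2/b^2$. Since $\nu\ge1/2$ and $y\ge1$,

$$\frac{bn}I\le\frac bI+y^{-1/(2\nu+1)}\le2y^{-1/2}+y^{-1/(2\nu+1)}\le3y^{-1/(2\nu+1)}.$$

*Variance.* The conditional mean of (6) given the draws is nonrandom. Each cluster enters (6) through a multiple of a convex combination of its own errors, and that combination has variance at most $\sigma_1^2$. A cluster wins at most once, and different clusters have independent errors. Hence

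$$\operatorname{Var}(\widehat\Delta)\le\sigma_1^2\left\{\frac1{Rn}\sum_{p=1}^d\frac{\lambda_p^2}p+\frac1{\lfloor I/2\rfloor}\right\}\le C\left\{I^{-1}+y^{-2\nu/(2\nu+1)}\right\}.$$

Combining the bias and variance bounds with $y\ge cIB$ completes the proof. $\square$

### B.4 Proof of Corollary 1

The lower bound was proved in Appendix B.2.

For the upper bound, take $M=\lfloor I/(4dQ)\rfloor$ and $n=\lceil I^{2\nu/(2\nu+1)}\rceil$. In period 1, announce $2d+1$ disjoint random groups of size $M$: a reserve, $d$ shortlists for period 2, and $d$ shortlists for period 3. At each of these two dates, draw $pn$ winners from list $p$. The losers and the reserve cross over in period $J$.

For large $I$, we have $dn\le M$, and these assignments use at most $I/Q$ places in each sequence. Fill the remaining places with the other clusters and disclose their dates. The result is the standard layout.

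Because $J>\ell+2$, the reserve has no anticipation through period 2. For each lottery date and exposure time, the accumulated anticipation of a winner from list $p$ is proportional to $p$ and at most $2pn/M$. As in Appendix B.3, the $\lambda_p$-weighted means of the winners estimate

$$\beta_j+\delta(j-1)\quad(2\le j\le J)\qquad\text{and}\qquad\beta_j+\delta(j-2)\quad(3\le j\le J),$$

with root mean squared error $O\{(n/I)^\nu+n^{-1/2}\}=O(I^{-\nu/(2\nu+1)})$. The reserve estimates $\beta_2$ with error $O(I^{-1/2})$.

Taking differences gives estimates of $\delta(1)$ and of every increment $\delta(s+1)-\delta(s)$ at the required rate. The estimand $\Delta_S$ is a fixed linear combination of these quantities. $\square$
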